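\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calP}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Gabor Bessel vectors and Sobolev embeddings]
{The Bessel property of Gabor systems and the sharp Sobolev embedding on noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every lattice $\La\subset\R^{2d}$ and every $s>0$, we decide whether all windows with $s$ derivatives and $s$ moments in $L^2$ generate Bessel systems over $\La$. The answer is a convergence condition on the number of near-coincidences between $\La$ and its adjoint lattice. The same condition characterizes unconditional convergence of Janssen's representation of the frame operator. For almost every lattice the critical exponent is $d/2$, which is half of the classical one. On the line, all windows with finite uncertainty product are Bessel vectors precisely when the density of $\La$ is a Brjuno number. These results follow from two-sided estimates for the best constants in the Nikolskii and Sobolev inequalities on an arbitrary noncommutative torus. We also answer a question of Lee, Philipp and Voigtlaender on conditional convergence of Janssen's representation.
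\end{abstract}

\subjclass[2020]{Primary: 42C15, 46L52. Secondary: 46E35, 11H06, 11J70.}
\keywords{Gabor frames, Bessel vectors, Janssen's representation, Noncommutative torus, Sobolev embedding, Brjuno numbers.}

\maketitle

\section{Introduction}

The frame operator of a Gabor system $(g,\La)$ is bounded exactly when $g$ is a \emph{Bessel vector} for the lattice $\La\subset\R^{2d}$. It is therefore a basic problem to know how much time-frequency localization guarantees this property. The classical measure of localization is the scale of spaces
\[
 \HH^s(\R^d)=\bigl\{g\in L^2(\R^d):\ (1+|x|)^sg\in L^2,\ (1+|\omega|)^s\widehat g\in L^2\bigr\},\qquad s>0,
\]
in which $\HH^1$ consists of the functions with finite uncertainty product. For $s>d$, the space $\HH^s$ is contained in the Feichtinger algebra $S_0$; see \cite{Gr96}. Every $g\in S_0$ is a Bessel vector for every lattice, and \emph{Janssen's representation}
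\begin{equation}\label{e:janssen}
 S_g=\Vol(\La)^{-1}\sum_{\mu\in\La^\circ}\<g,\pi(\mu)g\>\,\pi(\mu)
\end{equation}
of its frame operator converges absolutely \cite{FZ,J}. Here $\La^\circ$ is the adjoint lattice. These two facts underlie the Gr\"ochenig--Leinert theorem \cite{GL} on the invertibility of $S_g$ on $S_0$.

Both facts fail for $\HH^1(\R)$ and $\La=\Z^2$. There are windows in $\HH^1(\R)$ that are not Bessel vectors \cite[Example~3.4]{BHW}, and Lee, Philipp and Voigtlaender \cite{LPV} found a Bessel vector in $\HH^1(\R)$ for which \eqref{e:janssen} is not unconditionally strongly convergent. For this reason they proved the invertibility of the frame operator on the subspace of Bessel vectors in $\HH^1$, rather than on $\HH^1$ itself. Their theorem has since been used to obtain the Balian--Low theorem for arbitrary lattices \cite{CP}. They also asked whether \eqref{e:janssen} converges conditionally in the strong sense for Bessel vectors in $\HH^1$.

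Feichtinger and Janssen \cite{FJ} showed by examples that the Bessel property of a given window can depend on the arithmetic of the lattice. However, we know of no lattice for which an exponent $s\le d$ was shown to be sufficient. In this paper we settle the problem for all lattices and all exponents. It turns out that $\Z^{2d}$ is a worst case, and that what matters is the counting function
\[
 N_\La(R):=\#\bigl\{(\mu,\la)\in\La^\circ\times\La:\ |\mu|\le R,\ |\mu-\la|\le 1/R\bigr\},\qquad R\ge1 .
\]

\begin{thm}\label{t:main}
Let $\La\subset\R^{2d}$ be a lattice and let $s>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] Every $g\in\HH^s(\R^d)$ is a Bessel vector with respect to $\La$.
\item[(ii)] For every $g\in\HH^s(\R^d)$, the series \eqref{e:janssen} converges unconditionally in operator norm.
\item[(iii)] For every Bessel vector $g\in\HH^s(\R^d)$, the series \eqref{e:janssen} converges unconditionally in the strong operator topology.
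\item[(iv)] $\displaystyle\int_1^\infty R^{d-2s}\sqrt{N_\La(R)}\;\frac{dR}{R}<\infty$.
\end{enumerate}
\end{thm}

Condition (iv) can be evaluated in the cases of main interest. For an irrational number $\vartheta$, let $q_0,q_1,\dots$ be the denominators of its continued fraction convergents. Recall that $\vartheta$ is a \emph{Brjuno number} if $\sum_i q_i^{-1}\log q_{i+1}<\infty$. This is the condition known from the linearization of holomorphic germs \cite{Y}. It holds for almost all numbers, and fails on a residual set.

\begin{cor}\label{c:main}
The conditions of Theorem~\ref{t:main} always hold for $s>d$ and never hold for $s\le d/2$. Moreover:
\begin{enumerate}
\item[(a)] For almost every lattice they hold if and only if $s>d/2$. If $\La\cap\La^\circ$ has full rank, they hold if and only if $s>d$.
\item[(b)] Let $\La^\circ=\vartheta\La$ with $\vartheta$ irrational. Then the conditions hold if and only if
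\[
 \sum_i \frac{q_{i+1}^{\,d-s}}{q_i^{\,s}}<\infty\quad(\text{for }d/2<s<d),
 \qquad
 \sum_i \frac{\log q_{i+1}}{q_i^{\,d}}<\infty\quad(\text{for }s=d).
\]
\item[(c)] Every function with finite uncertainty product is a Bessel vector if and only if $d=1$ and the density $\Vol(\La)^{-1}$ is a Brjuno number. In that case, the frame operator of any Gabor frame $(g,\La)$ with $g\in\HH^1(\R)$ is an automorphism of the whole space $\HH^1(\R)$.
\end{enumerate}
\end{cor}

The relation $\La^\circ=\vartheta\La$ holds for every lattice in $\R^2$, with $\vartheta=\Vol(\La)^{-1}$, and for $\La=\alpha\Z^d\times\beta\Z^d$, with $\vartheta=(\alpha\beta)^{-1}$.

We deduce Theorem~\ref{t:main} from a result on the noncommutative torus $\calA_\theta$ of a real antisymmetric $n\times n$ matrix $\theta$; see Section~\ref{s:bessel} for the definitions. Let $\calP_R\subset\calA_\theta$ be the space of polynomials with frequencies $|k|\le R$, and put
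\begin{align*}
 N_\theta(R)&:=\#\bigl\{(k,p)\in\Z^n\times\Z^n:\ |k|\le R,\ |p-\theta k|\le 1/R\bigr\},\\
 D_\theta(R)&:=\sqrt{R^n\,N_\theta(R)} .
\end{align*}

\begin{thm}\label{t:torus}
Let $R\ge1$, $1\le p\le q\le\infty$ and $s>0$. Then
\begin{align}
 \sup_{0\ne a\in\calP_R}\frac{\|a\|_q}{\|a\|_p}&\asymp D_\theta(R)^{1/p-1/q},\label{e:nik}\\
 \sup_{a\ne0}\frac{\|a\|_\infty^2}{\|a\|_{H^s}^2}&\asymp\int_1^\infty\frac{D_\theta(R)}{R^{2s}}\,\frac{dR}{R},\label{e:sob}
\end{align}
where the second supremum is over all polynomials and may be infinite. The implied constants do not depend on $\theta$ or $R$.
\end{thm}

The embedding theorems on $\calA_\theta$ developed by Xiong, Xu and Yin \cite{XXY} have the same exponents as on the commutative torus, which corresponds to the bound $D_\theta(R)\lesssim R^n$. For almost every $\theta$, we have instead $D_\theta(R)=R^{n/2+o(1)}$. Thus, as far as these inequalities are concerned, a typical noncommutative $n$-torus has dimension $n/2$.

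The link between Gabor analysis and noncommutative tori is due to Rieffel \cite{R} and Luef \cite{L}. Our upper bound is a form of Weyl differencing. It is applied to a tensor square, as in the familiar expansion of the flip operator in a finite Heisenberg group. The lower bound uses the successive minima of a self-dual lattice, an idea that goes back to Davenport's work on Weyl sums \cite{Dav}. The split quadratic form on this lattice is the one used by Rieffel and Schwarz \cite{RS} to study Morita equivalence. Finally, a noncommutative Riesz product shows that the contributions of different scales add up. This step is what yields an exact criterion at the critical exponent.

Section~\ref{s:bessel} reduces Theorem~\ref{t:main} to a Sobolev embedding on $\calA_\theta$. We prove \eqref{e:nik} in Section~\ref{s:poly}, and \eqref{e:sob} together with its consequences in Section~\ref{s:sob}. The appendix answers the question of \cite{LPV} affirmatively, for all lattices and in all dimensions.

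\section{Bessel vectors and noncommutative tori}\label{s:bessel}

We write $e(t)=e^{2\pi it}$, and $\Vol(\Gamma)$ for the covolume of a lattice $\Gamma$ in its linear span. If $\Gamma$ has full rank in $\R^m$ and $E$ is a symmetric convex body, then
\begin{equation}\label{e:count}
 \#\bigl(\Gamma\cap(v+tE)\bigr)\le(4t+1)^m\,\#(\Gamma\cap E),
 \qquad
 \#(\Gamma\cap E)\ge\frac{|E|}{2^m\Vol(\Gamma)}
\end{equation}
for all $v\in\R^m$ and $t\ge1$. Indeed, each translate of $E/2$ contains at most $\#(\Gamma\cap E)$ lattice points. The first bound follows by covering, and the second by averaging over translates. In particular, $N_\theta(tR)\asymp N_\theta(R)$ for $1\le t\le2$.

For $z=(x,\omega)\in\R^{2d}$ let $\pi(z)f(t)=e\bigl(\omega\cdot(t-x/2)\bigr)f(t-x)$. This choice of phase affects neither the Bessel property nor the terms of \eqref{e:janssen}. We have
\[
 \pi(z)\pi(z')=e\bigl(\sigma(z,z')/2\bigr)\pi(z+z'),\qquad \sigma(z,z')=x'\cdot\omega-x\cdot\omega',
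\]
and $\La^\circ=\{\mu:\sigma(\mu,\La)\subset\Z\}$. The Bessel vectors form the space $\calB_\La$ of those $g\in L^2(\R^d)$ for which
\[
 \|g\|_\calB^2:=\sup_{\|f\|_{L^2}=1}\sum_{\la\in\La}|\<f,\pi(\la)g\>|^2<\infty .
\]
We use the following facts, which can be found in \cite[Sections~2 and~3]{LPV}. The space $\calB_\La$ is a Banach space, is continuously embedded in $L^2$, contains the Schwartz functions, and equals $\calB_{\La^\circ}$ with a proportional norm. For $g,\gamma\in\calB_\La$, the operator $S_{g,\gamma}f=\sum_{\la}\<f,\pi(\la)g\>\pi(\la)\gamma$ has norm at most $\|g\|_\calB\|\gamma\|_\calB$, and
\begin{equation}\label{e:figa}
 \<S_{g,\gamma}f,h\>=\Vol(\La)^{-1}\sum_{\mu\in\La^\circ}\<\gamma,\pi(\mu)g\>\<\pi(\mu)f,h\>
\end{equation}
for all Schwartz functions $f,h$. The frame operator is $S_g=S_{g,g}$. Clearly $\|\pi(z)g\|_\calB=\|g\|_\calB$, and $\|ag\|_\calB\le\|a\|\,\|g\|_\calB$ if the operator $a$ commutes with $\pi(\La)$.

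\begin{lem}\label{l:coeff}
If $g\in\HH^s\cap\calB_\La$, then $\sum_{\mu\in\La^\circ}(1+|\mu|)^{2s}|\<g,\pi(\mu)g\>|^2<\infty$.
\end{lem}

\begin{proof}
The unweighted sum is finite since $g\in\calB_{\La^\circ}$. Let $\psi\in C_c^\infty(\R^d)$ take values in $[0,1]$, with $\psi=1$ for $|x|\le1$ and $\psi=0$ for $|x|\ge2$. The function $g_R=\psi(\cdot/R)g$ is an integral of modulations of $g$, so $\|g_R\|_\calB\le\|\widehat\psi\|_{L^1}\|g\|_\calB$. If $\mu=(\mu_1,\mu_2)$ and $|\mu_1|>4R$, then $\<g_R,\pi(\mu)g_R\>=0$, and hence
\[
 \<g,\pi(\mu)g\>=\<g-g_R,\pi(\mu)g\>+\<g_R,\pi(\mu)(g-g_R)\>.
\]
It follows that
\[
 \sum_{|\mu_1|>4R}|\<g,\pi(\mu)g\>|^2\lesssim\|g\|_\calB^2\int_{|x|>R}|g(x)|^2\,dx .
\]
Integration against $R^{2s-1}\,dR$ controls the weight $|\mu_1|^{2s}$. The weight $|\mu_2|^{2s}$ is treated in the same way, by cutting off $\widehat g$ instead of $g$.
\end{proof}

Now let $\theta$ be a real antisymmetric $n\times n$ matrix and write $\theta(k,l)=k\cdot\theta l$. The \emph{noncommutative torus} $\calA_\theta$ is the $C^*$-algebra generated by unitaries $U^k$, $k\in\Z^n$, with
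\[
 U^kU^l=e\bigl(\theta(k,l)/2\bigr)U^{k+l},
\]
and admitting automorphisms $\alpha_y(U^k)=e(k\cdot y)U^k$ for $y\in\T^n=\R^n/\Z^n$. These properties determine it up to isomorphism. The formula
\begin{equation}\label{e:trace}
 \int_{\T^n}\alpha_y(a)\,dy=\tau(a)1
\end{equation}
defines a faithful tracial state $\tau$. We put $\|a\|_p=\tau(|a|^p)^{1/p}$ and write $\|a\|_\infty$ for the operator norm. For a polynomial $a=\sum_kc_kU^k$ we have $\|a\|_2^2=\sum_k|c_k|^2$, and we set $\|a\|_{H^s}^2=\sum_k(1+|k|)^{2s}|c_k|^2$ for $s\in\R$. The two quantities to be estimated are
\[
 K(R):=\max_{0\ne a\in\calP_R}\frac{\|a\|_\infty^2}{\|a\|_2^2}
 \qquad\text{and}\qquad
 E_s:=\sup_{a\ne0}\frac{\|a\|_\infty^2}{\|a\|_{H^s}^2}.
\]
The Cauchy--Schwarz inequality gives $K(R)\le(3R)^n$ for $R\ge1$.

\begin{lem}\label{l:random}
Let $j\ge0$ be an integer and $r=j+1$. If the real random variables $\xi_k$ are independent, centered and bounded by $1$, then $a=\sum_{|k|\le2^j}\xi_kc_kU^k$ satisfies
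\[
 \bigl(\E\|a\|_\infty^{4r}\bigr)^{1/(4r)}\lesssim_n r\,\|c\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
Since $(a^*a)^r\in\calP_{r2^{j+1}}$, we have $\|a\|_\infty^{4r}\le(3r2^{j+1})^n\,\tau\bigl((a^*a)^{2r}\bigr)$. Expand the trace as a sum over $(k_1,\dots,k_{4r})$. Only tuples in which every entry is repeated have nonzero expectation. Each of the at most $(4r)^{4r}$ patterns of repetitions contributes at most $\|c\|_{\ell^2}^{4r}$.
\end{proof}

To a lattice $\La\subset\R^{2d}$ we associate the following data. Let $n=2d$, write $\La^\circ=G\Z^n$, and put $\theta(k,l)=\sigma(Gk,Gl)$ and $U^k=\pi(Gk)$. Conjugation by $\pi(z)$ multiplies $U^k$ by $e(\sigma(z,Gk))$. Hence every $\alpha_y$ is such a conjugation, and the $U^k$ generate $\calA_\theta$. The linear isomorphism $z\mapsto(\sigma(Ge_i,z))_{i=1}^n$ maps $\La$ onto $\Z^n$ and $Gk$ to $\theta k$. By \eqref{e:count}, therefore,
\begin{equation}\label{e:NN}
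 N_\La(R)\asymp_\La N_\theta(R).
\end{equation}

\begin{prop}\label{p:reduction}
Each of the conditions {\rm(i)}, {\rm(ii)}, {\rm(iii)} in Theorem~\ref{t:main} is equivalent to $E_s<\infty$.
\end{prop}

\begin{proof}
Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $\varphi_z=\pi(z)\varphi$. Let $F$ and $F^\circ$ be bounded fundamental domains for $\La$ and $\La^\circ$. By \cite[Corollary~3.2.3 and Proposition~11.3.1]{G},
\begin{equation}\label{e:stft}
 g=\int_{\R^{2d}}\<g,\varphi_z\>\varphi_z\,dz,
 \qquad
 \|g\|_{\HH^s}^2\asymp\int_{\R^{2d}}(1+|z|)^{2s}|\<g,\varphi_z\>|^2\,dz,
\end{equation}
where the first integral is taken weakly.

Assume that $E_s<\infty$. Then every series $\sum_kc_kU^k$ of finite $H^s$-norm converges unconditionally in operator norm. For $g\in\HH^s$ put $a_z=\sum_{\mu\in\La^\circ}\<g,\pi(\mu)\varphi_z\>\pi(\mu)$. By \eqref{e:stft},
\[
 \int_{F^\circ}\|a_z\|_{H^s}^2\,dz\asymp\|g\|_{\HH^s}^2
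 \qquad\text{and}\qquad
 g=\int_{F^\circ}a_z\varphi_z\,dz .
\]
Since $a_z$ commutes with $\pi(\La)$, Minkowski's inequality gives
\[
 \|g\|_\calB\le\|\varphi\|_\calB\int_{F^\circ}\|a_z\|_\infty\,dz\lesssim E_s^{1/2}\|g\|_{\HH^s}.
\]
This proves (i). Lemma~\ref{l:coeff} and \eqref{e:figa} now give (ii), which implies (iii).

For the converse implications, let $a=\sum_{\mu\in\La^\circ}c_\mu\pi(\mu)$ be a polynomial. We have $|\<a\varphi_z,\varphi_w\>|\le\sum_\mu|c_\mu|e^{-\pi|w-\mu-z|^2/2}$. Schur's test and \eqref{e:stft} thus yield
\begin{equation}\label{e:synth}
 \|a\varphi_z\|_{\HH^s}\lesssim\|a\|_{H^s},\qquad z\in F .
\end{equation}

Assume (i). By the closed graph theorem, $\|g\|_\calB\lesssim\|g\|_{\HH^s}$. By \eqref{e:stft}, the integral $\int_FS_{\varphi_z}\,dz$ is the identity, so that $a=\int_FS_{\varphi_z,a\varphi_z}\,dz$. Together with \eqref{e:synth}, this gives $\|a\|_\infty\lesssim\|a\|_{H^s}$.

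Assume (iii). Let $X$ be the Banach space $\HH^s\cap\calB_\La$. For finite $I\subset\La^\circ$ put
\[
 S^I_{g,\gamma}=\Vol(\La)^{-1}\sum_{\mu\in I}\<\gamma,\pi(\mu)g\>\pi(\mu).
\]
By (iii) and the uniform boundedness principle, $\sup_I\|S^I_{g,g}\|<\infty$ for each $g\in X$. Polarization and the same principle then give $\|S^I_{g,\gamma}\|\lesssim\|g\|_X\|\gamma\|_X$, uniformly in $I$. For $\mu,\nu\in\La^\circ$ we have
\[
 \<\pi(\nu)\varphi_z,\pi(\mu)\varphi_z\>=e(\sigma(\nu-\mu,z))\<\pi(\nu)\varphi,\pi(\mu)\varphi\>,
\]
and the integral of this over $F$ is $\Vol(\La)\delta_{\mu\nu}$. Hence, by \eqref{e:synth},
\begin{equation}\label{e:uncond}
 \Big\|\sum_{\mu\in I}c_\mu\pi(\mu)\Big\|_\infty=\Big\|\int_FS^I_{\varphi_z,a\varphi_z}\,dz\Big\|\lesssim\|a\|_{H^s}+\|a\|_\infty .
\end{equation}
Apply Lemma~\ref{l:random} with random signs to the dyadic blocks of $a$, and sum over the blocks. Since $s>0$, we obtain signs $\varepsilon_\mu$ for which $a'=\sum_\mu\varepsilon_\mu c_\mu\pi(\mu)$ satisfies $\|a'\|_\infty\lesssim\|a\|_{H^s}$. As $a$ is a difference of two subsums of $a'$, inequality \eqref{e:uncond} for $a'$ shows that $\|a\|_\infty\lesssim\|a\|_{H^s}$.
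\end{proof}

\section{Norms of polynomials}\label{s:poly}

In this section, implied constants depend only on $n$, and in the last proof also on $p$ and $q$. Fix $R\ge1$ and consider the lattice
\[
 \Gamma=\bigl\{\bigl(k/R,\ R(p-\theta k)\bigr):k,p\in\Z^n\bigr\}\subset\R^n\times\R^n .
\]
By \eqref{e:count}, the number of its points in the Euclidean unit ball is comparable to $N_\theta(R)$.

\begin{prop}\label{p:upper}
We have $K(R)\lesssim D_\theta(R)$.
\end{prop}

\begin{proof}
Represent $\calA_\theta$ faithfully on a Hilbert space, and let $w(k)=e^{-\pi|k|^2/R^2}$. The norm of an operator is at most twice its numerical radius. By the Cauchy--Schwarz inequality, therefore,
\[
 K(R)\le4e^\pi\sup_{\|\xi\|=1}\sum_kw(k)|\<U^k\xi,\xi\>|^2 .
\]
Put $V^k=U^k\otimes U^{-k}$ and $T=\sum_kw(k)V^k$. As $U^{-k}=(U^k)^*$, the operator $T$ is self-adjoint, and the last sum equals $\<T(\xi\otimes\xi),\xi\otimes\xi\>$. Thus $K(R)\lesssim\|T\|$.

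The phases in the two tensor factors add up, so that $V^kV^l=e(\theta(k,l))V^{k+l}$. Hence $T^2=\sum_m\gamma(m)V^m$, where
\[
 \gamma(m)=\sum_kw(k)w(m-k)e(k\cdot\theta m)
 =e^{-\pi|m|^2/(2R^2)}\sum_ke^{-2\pi|k-m/2|^2/R^2}e(k\cdot\theta m).
\]
By Poisson summation,
\[
 |\gamma(m)|\le R^ne^{-\pi|m|^2/(2R^2)}\sum_{p\in\Z^n}e^{-\pi R^2|p-\theta m|^2/2}.
\]
Summing over $m$ and using \eqref{e:count}, we get
\[
 \|T\|^2=\|T^2\|\le R^n\sum_{v\in\Gamma}e^{-\pi|v|^2/2}\lesssim R^nN_\theta(R).\qedhere
\]
\end{proof}

For the lower bound we construct about $D_\theta(R)$ frequencies whose unitaries almost commute. Consider the symmetric bilinear form
\[
 B\bigl((x,y),(x',y')\bigr)=x\cdot y'+x'\cdot y ,
\]
and note that $|B(v,v')|\le|v||v'|$. Since $\theta$ is antisymmetric, the value of $B$ on the points of $\Gamma$ given by $(k,p)$ and $(k',p')$ is the integer $k\cdot p'+k'\cdot p$. In particular, the Euclidean dual of $\Gamma$ is the image of $\Gamma$ under the isometry $(x,y)\mapsto(y,x)$. We call a subspace \emph{isotropic} if $B$ vanishes identically on it.

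\begin{lem}\label{l:isotropic}
There is an $n$-dimensional isotropic subspace whose intersection $L$ with $\Gamma$ has rank $n$ and satisfies $\Vol(L)\lesssim1/N_\theta(R)$.
\end{lem}

\begin{proof}
Let $\la_1\le\dots\le\la_{2n}$ be the successive minima of $\Gamma$, attained by linearly independent vectors $v_1,\dots,v_{2n}$. Since $\Gamma$ is isometric to its dual, the transference theorem \cite{Ban} gives
\begin{equation}\label{e:transfer}
 1\le\la_i\la_{2n+1-i}\le2n .
\end{equation}
Let $r$ be the largest $i\in\{1,\dots,n\}$ with $\la_{i+1}>2n\la_i$, and let $r=0$ if there is none. For $i\le r$ and $j\le2n-r$ we have
\[
 |B(v_i,v_j)|\le\la_r\la_{2n-r}\le2n\la_r/\la_{r+1}<1,
\]
so $B(v_i,v_j)=0$. Thus the rational span $X$ of $v_1,\dots,v_r$ is isotropic. By counting dimensions, its $B$-orthogonal complement $X^\perp$ in $\Q\Gamma$ is spanned by $v_1,\dots,v_{2n-r}$.

Suppose that $r<n$. Then $\la_{r+1},\dots,\la_{n+1}$ are comparable, and \eqref{e:transfer} shows that $\la_i\asymp1$ for $r<i\le2n-r$. The matrix $(B(v_i,v_j))_{r<i,j\le2n-r}$ therefore has bounded integer entries, and so belongs to a finite set depending only on $n$. It represents $B$ on $X^\perp/X$. The space $\Q\Gamma$ has an isotropic subspace of dimension $n$, given by $k=0$. By Witt's theorem, $X^\perp/X$ has one of dimension $n-r$. Fix an integral basis of such a subspace for each of the finitely many possible matrices. This produces vectors $u_{r+1},\dots,u_n\in\Gamma$ of length $\lesssim1$ which, together with $v_1,\dots,v_r$, span an isotropic subspace of dimension $n$. If $r=n$, no further vectors are needed.

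In both cases, $\Vol(L)\lesssim\la_1\cdots\la_r$. Moreover, $\la_i\lesssim1$ for $i\le r$ and $\la_i\gtrsim1$ for $i>r$. The standard bound for lattice points in terms of successive minima \cite{H} now gives
\[
 N_\theta(R)\lesssim\prod_{i=1}^{2n}\bigl(1+\la_i^{-1}\bigr)\lesssim(\la_1\cdots\la_r)^{-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{p:lower}
We have $K(R)\gtrsim D_\theta(R)$.
\end{prop}

\begin{proof}
Take $L$ from Lemma~\ref{l:isotropic}, and let $\widetilde L\subset\Z^n\times\Z^n$ be the set of the corresponding pairs $(k,p)$. Let $W\subset\R^n$ be the span of their first components, and put $m=\dim W$ and $Z=W\cap\Z^n$. In this proof, $W^\perp$ denotes the Euclidean orthogonal complement. Determinants and volumes on the zero space are taken to be $1$.

\emph{Step 1: a rational form.} The elements of $\R\widetilde L$ with $k=0$ form a space of dimension $n-m$. By isotropy this space lies in $\{0\}\times W^\perp$, so the two are equal. Hence
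\[
 \theta'(l,k):=l\cdot p\qquad\bigl(l\in W,\ (k,p)\in\R\widetilde L\bigr)
\]
is a well-defined bilinear form on $W$. It is antisymmetric by isotropy, and it is rational on $Z$. Let $Z_0=\{k\in Z:\theta'(Z,k)\subset\Z\}$. The first component of every element of $\widetilde L$ lies in $Z_0$.

Modulo $1$, the form $\theta'$ is alternating and nondegenerate on the finite group $Z/Z_0$. A maximal subgroup $M/Z_0$ on which it vanishes equals its own annihilator. Thus we have lattices $Z_0\subset M\subset Z$ with
\[
 \theta'(M,M)\subset\Z,\qquad \Vol(Z)\Vol(Z_0)=\Vol(M)^2 .
\]

\emph{Step 2: counting.} Define an antisymmetric operator $\beta$ on $W$ by $l\cdot\beta k=\theta(l,k)-\theta'(l,k)$, and put $Q=(R^{-4}+\beta^{\top}\beta)^{1/2}$. The intersection of $L$ with $\{0\}\times W^\perp$ is $\{0\}\times R(W^\perp\cap\Z^n)$. It has covolume $R^{n-m}\Vol(Z)$, because $W\cap\Z^n$ and $W^\perp\cap\Z^n$ have the same covolume. The orthogonal projection of $L$ along $\{0\}\times W^\perp$ is contained in $\{(k/R,-R\beta k):k\in Z_0\}$, which has covolume $R^m\det(Q)\Vol(Z_0)$. Therefore
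\[
 \Vol(L)\ge R^n\det(Q)\Vol(M)^2 .
\]
Let $P=\{k\in M:k\cdot Qk\le1/4\}$. By \eqref{e:count} and Lemma~\ref{l:isotropic},
\begin{equation}\label{e:P}
 \#P\gtrsim\frac{(\det Q)^{-1/2}}{\Vol(M)}\ge\frac{R^{n/2}}{\Vol(L)^{1/2}}\gtrsim D_\theta(R),
 \qquad \#(P+P)\le9^n\,\#P .
\end{equation}
As $Q\ge R^{-2}$, all $k\in P$ satisfy $|k|\le R$. As $\beta$ commutes with $Q$ and $\|Q^{-1}\beta\|\le1$, we also have $|k\cdot\beta l|\le1/4$ for $k,l\in P$.

\emph{Step 3: the polynomial.} Choose a basis $(b_i)$ of $M$. For $k=\sum_ik_ib_i\in M$ put
\[
 \chi(k)=e\Big(\tfrac12\sum_{i<j}\theta'(b_i,b_j)k_ik_j\Big),\qquad \widetilde U^k=\chi(k)U^k .
\]
Since $\theta'$ is integral on $M$, we have $\chi(k+l)=\chi(k)\chi(l)e(\theta'(k,l)/2)$. Hence $\widetilde U^k\widetilde U^l=e(k\cdot\beta l/2)\,\widetilde U^{k+l}$. Let $a=\sum_{k\in P}\widetilde U^k\in\calP_R$. Then $a^2$ is a combination of the $\widetilde U^k$ with $k\in P+P$, and the sum of its coefficients has real part
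\[
 \sum_{k,l\in P}\cos(\pi\,k\cdot\beta l)\ge(\#P)^2/\sqrt2 .
\]
By the Cauchy--Schwarz inequality and \eqref{e:P},
\[
 \|a\|_\infty^2\|a\|_2^2\ge\|a^2\|_2^2\ge\frac{(\#P)^4}{2\,\#(P+P)}\gtrsim(\#P)^3 .
\]
Since $\|a\|_2^2=\#P$, we conclude that $K(R)\gtrsim\#P\gtrsim D_\theta(R)$.
\end{proof}

Thus $K(R)\asymp D_\theta(R)$. In particular, there is a constant $\kappa=\kappa(n)$ with
\begin{equation}\label{e:doubling}
 K(2R)\le\kappa K(R),\qquad R\ge1 .
\end{equation}
Let $x\in\calP_R$ attain the maximum in the definition of $K(R)$, with $\|x\|_2=1$. The positive element $h=xx^*\in\calP_{2R}$ then satisfies
\begin{equation}\label{e:h}
 \tau(h)=1,\qquad\|h\|_\infty=K(R),\qquad\tau(h^2)\ge\frac{\|h\|_\infty^2}{K(2R)}\ge\frac{K(R)}\kappa .
\end{equation}

\begin{proof}[Proof of \eqref{e:nik}]
We may assume $p<\infty$. Let $a\in\calP_R$. For $0<p\le2$ we have $\|a\|_\infty^2\le K(R)\|a\|_\infty^{2-p}\|a\|_p^p$, that is, $\|a\|_\infty\le K(R)^{1/p}\|a\|_p$. For $p>2$, apply this to $(a^*a)^r$ with the exponent $p/(2r)$, where $r=\lceil p/4\rceil$, and use \eqref{e:doubling}. In all cases, $\|a\|_\infty\lesssim K(R)^{1/p}\|a\|_p$. The upper bound now follows from $\|a\|_q\le\|a\|_p^{p/q}\|a\|_\infty^{1-p/q}$.

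The element $h$ in \eqref{e:h} satisfies $\|h\|_p\le K(R)^{1-1/p}$. By what we have just shown, it also satisfies $\|h\|_q\gtrsim K(R)^{1-1/q}$. This gives the lower bound for $\calP_{2R}$. For radii less than $2$, take $a=1$.
\end{proof}

\section{The Sobolev embedding and its consequences}\label{s:sob}

The extremal polynomials for different radii need not be large on a common vector, so we cannot simply add them. We multiply random translates of them instead.

\begin{prop}\label{p:scales}
For $s>0$ we have $E_s\asymp_{n,s}\sum_{j\ge0}2^{-2js}K(2^j)$.
\end{prop}

\begin{proof}
Write a polynomial as $a=\sum_{j\ge0}a_j$, where $a_0$ contains the frequencies $|k|\le1$ and $a_j$, $j\ge1$, those with $2^{j-1}<|k|\le2^j$. Then $\|a\|_\infty\le\sum_jK(2^j)^{1/2}\|a_j\|_2$, and the Cauchy--Schwarz inequality gives the upper bound.

For the lower bound we may assume $E_s<\infty$. Let $\rho=\sum_kc_kU^k$ be a positive polynomial and put $a=\sum_k(1+|k|)^{-2s}c_kU^k$. Then
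\[
 \|\rho\|_{H^{-s}}^2=\tau(a^*\rho)\le\|a\|_\infty\,\tau(\rho)\le E_s^{1/2}\|\rho\|_{H^{-s}}\,\tau(\rho).
\]
If $\Pi_j$ denotes the orthogonal projection onto $\calP_{2^{j+2}}$, it follows that
\begin{equation}\label{e:dual}
 \sum_{j\ge0}2^{-2js}\,\frac{\|\Pi_j\rho\|_2^2}{\tau(\rho)}\lesssim\frac{\|\rho\|_{H^{-s}}^2}{\tau(\rho)}\le E_s\,\tau(\rho).
\end{equation}
Here and below, $0/0=0$.

Let $x_j$ and $h_j=x_jx_j^*$ be as in \eqref{e:h} for $R=2^j$. Let $y_0,y_1,\dots$ be independent and uniformly distributed in $\T^n$, and define
\[
 b_{-1}=1,\qquad b_j=b_{j-1}\,\alpha_{y_j}(x_j),\qquad \rho_j=b_jb_j^* .
\]
Then $\rho_j\in\calP_{2^{j+2}}$ is positive. By \eqref{e:trace}, averaging $\rho_j$ over $y_j$ gives $\rho_{j-1}$. Thus $(\rho_j)$ is a martingale, and $\E\,\tau(\rho_j)=1$.

We claim that
\begin{equation}\label{e:claim}
 \E\,\frac{\|\rho_j\|_2^2}{\tau(\rho_j)}\ge\tau(h_j^2)\ge\frac{K(2^j)}\kappa .
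\end{equation}
Fix $y_0,\dots,y_{j-1}$, and put $w=b_{j-1}^*b_{j-1}$ and $h=\alpha_{y_j}(h_j)$. Then $\tau(\rho_j)=\tau(wh)$ and $\|\rho_j\|_2=\|h^{1/2}wh^{1/2}\|_2$. The Cauchy--Schwarz inequality for $\tau$ gives
\[
 \tau(wh^2)^2=\tau\bigl(h^{1/2}wh^{1/2}\cdot h\bigr)^2\le\|\rho_j\|_2^2\;\tau(h_j^2).
\]
By \eqref{e:trace}, the averages of $\tau(wh^2)$ and $\tau(wh)$ over $y_j$ are $\tau(w)\tau(h_j^2)$ and $\tau(w)$. Applying the Cauchy--Schwarz inequality in $y_j$, we get
\[
 \E_{y_j}\frac{\|\rho_j\|_2^2}{\tau(\rho_j)}
 \ge\frac1{\tau(h_j^2)}\,\E_{y_j}\frac{\tau(wh^2)^2}{\tau(wh)}
 \ge\frac1{\tau(h_j^2)}\cdot\frac{\tau(w)^2\,\tau(h_j^2)^2}{\tau(w)}
 =\tau(w)\,\tau(h_j^2).
\]
Since $\E\,\tau(w)=\E\,\tau(\rho_{j-1})=1$, this proves \eqref{e:claim}.

The function $\rho\mapsto\|\Pi_j\rho\|_2^2/\tau(\rho)$ is convex on the positive cone, and $\Pi_j\rho_j=\rho_j$. For $j\le J$, Jensen's inequality and \eqref{e:claim} therefore give
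\[
 \E\,\frac{\|\Pi_j\rho_J\|_2^2}{\tau(\rho_J)}\ge\E\,\frac{\|\rho_j\|_2^2}{\tau(\rho_j)}\ge\frac{K(2^j)}\kappa .
\]
Taking expectations in \eqref{e:dual} with $\rho=\rho_J$, we find $\sum_{j\le J}2^{-2js}K(2^j)\lesssim E_s$ for every $J$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:torus} and~\ref{t:main}]
We have already proved \eqref{e:nik}. Since $K(2^j)\asymp D_\theta(R)$ for $2^j\le R\le2^{j+1}$, Proposition~\ref{p:scales} gives \eqref{e:sob}. For $n=2d$, the integral in \eqref{e:sob} is finite exactly when (iv) holds, by \eqref{e:NN}. Theorem~\ref{t:main} thus follows from Proposition~\ref{p:reduction}.
\end{proof}

It remains to evaluate the criterion. Note that $N_\theta(R)$ depends only on the entries of $\theta$ modulo $1$.

\begin{lem}\label{l:mean}
Let $n\ge2$, and let the entries $\theta_{ij}$, $i<j$, be independent and uniformly distributed modulo $1$. Then $\E\,N_\theta(R)\lesssim\log(2R)$.
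\end{lem}

\begin{proof}
The term $k=0$ contributes $O(1)$. Write $k\ne0$ as $k=mk'$, with $m\ge1$ and $k'$ primitive. The law of $\theta$ modulo $1$ is invariant under $\theta\mapsto H^\top\theta H$ for $H\in GL_n(\Z)$. Choosing $H$ with first column $k'$, we see that $\theta k'$ is uniformly distributed on the subtorus $\{y\in\T^n:k'\cdot y=0\}$. The same is then true of $\theta k$. This subtorus has $(n-1)$-dimensional volume $|k'|$, and its preimage in $\R^n$ is the union of the hyperplanes $k'\cdot y\in\Z$. If $|k|\le R$, at most three of them meet the ball $|y|\le1/R$. The expected number of $p$ with $|p-\theta k|\le1/R$ is therefore $\lesssim R^{1-n}/|k'|$. Finally,
\[
 \sum_{m\le R}\ \sum_{0<|k'|\le R/m}\frac{R^{1-n}}{|k'|}\lesssim\sum_{m\le R}m^{1-n}\lesssim\log(2R).\qedhere
\]
\end{proof}

By the Borel--Cantelli lemma along $R=2^j$, it follows that $N_\theta(R)=R^{o(1)}$ for almost every $\theta$.

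\begin{proof}[Proof of Corollary~\ref{c:main}]
The first assertion follows from $1\le N_\La(R)\lesssim R^{2d}$.

(a) The map $G\mapsto\theta$ from invertible to antisymmetric matrices is a submersion, so preimages of null sets are null. Hence $N_\La(R)=R^{o(1)}$ for almost every lattice, and then (iv) holds for all $s>d/2$. If $\La\cap\La^\circ$ has full rank, then $N_\La(R)\asymp R^{2d}$, and (iv) means $s>d$.

(b) Using a basis of $\La$ and \eqref{e:count}, we have $N_\La(R)\asymp\nu(R)^{2d}$, where $\nu(R)$ is the number of points of the lattice
\[
 \bigl\{\bigl(q/R,\ R(p-q\vartheta)\bigr):p,q\in\Z\bigr\}
\]
in $[-1,1]^2$. This lattice has covolume $1$. Let $q_i\le R<q_{i+1}$. The convergent $p_i/q_i$ satisfies $1/(2q_{i+1})<|p_i-q_i\vartheta|<1/q_{i+1}$. It thus gives a primitive lattice vector $v\in[-1,1]^2$ with $|v|\asymp\max\{q_i/R,R/q_{i+1}\}$. The lattice lies on lines parallel to $v$ at distances $1/|v|\gtrsim1$ from each other, and so
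\[
 \nu(R)\asymp\min\{R/q_i,\ q_{i+1}/R\}.
\]
Split the part of the integral in (iv) over $[q_i,q_{i+1}]$ at $R=\sqrt{q_iq_{i+1}}$. Up to constant factors and an additive error $O(q_i^{d-2s})$, it equals $q_{i+1}^{d-s}q_i^{-s}$ if $d/2<s<d$, and $q_i^{-d}\log(q_{i+1}/q_i)$ if $s=d$. Since the $q_i$ grow at least geometrically, the series $\sum_iq_i^{d-2s}$ and $\sum_iq_i^{-d}\log q_i$ converge. This proves (b).

(c) If $d\ge2$, then $s=1\le d/2$ and the conditions fail. For $d=1$, the equivalence follows from (a) and (b). By \cite[Proposition~4.5]{LPV}, if $(g,\La)$ is a frame and $g\in\HH^1$, then $S_g$ and $S_g^{-1}$ map $\HH^1\cap\calB_\La$ into itself. In the present case this space is all of $\HH^1$, and both maps are bounded on it by the closed graph theorem.
\end{proof}

\appendix

\section{Conditional convergence of Janssen's representation}

When (iv) fails, the order of summation in \eqref{e:janssen} matters. A good order nevertheless always exists. The question in \cite{LPV} concerns the case $d=s=1$, $\La=\Z^2$ of the next result.

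\begin{thm}\label{t:conditional}
Let $\La\subset\R^{2d}$ be a lattice, $s>0$, and $g\in\HH^s\cap\calB_\La$.
\begin{enumerate}
\item[(a)] There is an enumeration of $\La^\circ$ along which \eqref{e:janssen} converges strongly to $S_g$.
\item[(b)] If $N_\La(R)\lesssim R^{4s-2d}$, then every enumeration by nondecreasing length has this property. This applies to all lattices when $d=s=1$.
\end{enumerate}
\end{thm}

The proof of (a) adapts the random selection of Fourier terms used by R\'ev\'esz \cite{Rev} for continuous functions.

\begin{proof}
Put $c_k=\Vol(\La)^{-1}\<g,U^kg\>$, and $S^I=\sum_{k\in I}c_kU^k$ for finite $I\subset\Z^n$. Lemma~\ref{l:coeff} gives
\begin{equation}\label{e:tail}
 \sum_{|k|>2^j}|c_k|^2=o(2^{-2js}).
\end{equation}
Let $\psi\in C_c^\infty(\R^n)$ be radially nonincreasing, with $\psi=1$ for $|k|\le1$ and $\psi=0$ for $|k|\ge2$. Extend $\alpha_y$ to all bounded operators as the conjugation by $\pi(z)$, where $\sigma(z,Gk)=k\cdot y$ for all $k$. Testing against Schwartz functions and using \eqref{e:figa}, we obtain
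\[
 \Sigma_j:=\sum_k\psi(2^{-j}k)c_kU^k=\int_{\R^n}\widehat\psi(y)\,\alpha_{2^{-j}y}(S_g)\,dy .
\]
The map $y\mapsto\alpha_y(S_g)$ is bounded and strongly continuous, so $\Sigma_j\to S_g$ strongly.

(b) For an initial segment $I$ of the enumeration, let $j$ be maximal such that $I$ contains all $|k|\le2^j$. Then $S^I-\Sigma_j\in\calP_{C2^j}$ for some $C=C(G)$. Its coefficients vanish for $|k|\le2^j$ and are bounded by $|c_k|$ otherwise. Proposition~\ref{p:upper} and the hypothesis give $K(C2^j)\lesssim2^{2js}$. Hence $\|S^I-\Sigma_j\|_\infty\to0$ by \eqref{e:tail}.

(a) For integers $j\ge0$ and $j\le t\le j+1$, put
\[
 \Phi_t(k)=(j+1-t)\,\psi(2^{-j}k)+(t-j)\,\psi(2^{-j-1}k).
\]
This is nondecreasing and $1$-Lipschitz in $t$, and equals $1$ for large $t$. Let $\eta_k$ be independent and uniformly distributed in $(0,1)$, and put $I_t=\{k:\eta_k\le\Phi_t(k)\}$. These finite sets increase to $\Z^n$. Enumerate $\Z^n$ in the order of entry into $I_t$, breaking ties arbitrarily.

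Divide $[j,j+1]$ into $2^{(2n+1)j}$ equal intervals. Only $O(2^{nj})$ frequencies can enter during $[j,j+1]$. So the probability that two of them enter in the same small interval is $O(2^{-j})$. Almost surely, therefore, every sufficiently long initial segment equals $I_t$ for some division point $t$.

For a division point $t\in[j,j+1]$, the expectation $\E S^{I_t}$ is a convex combination of $\Sigma_j$ and $\Sigma_{j+1}$, and
\[
 S^{I_t}-\E S^{I_t}=\sum_{2^j<|k|\le2^{j+2}}\bigl(\mathbf 1_{\{\eta_k\le\Phi_t(k)\}}-\Phi_t(k)\bigr)c_kU^k .
\]
By Lemma~\ref{l:random}, \eqref{e:tail} and Markov's inequality, the norm of this difference exceeds $2^{-js/2}$ with probability at most $\bigl(C(j+3)2^{-js/2}\bigr)^{4(j+3)}$. These bounds are summable over all division points and all $j$. By the Borel--Cantelli lemma, the partial sums almost surely converge strongly to $S_g$.
\end{proof}

\end{document}
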